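\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsfonts,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{ex}[equation]{Example}
\newtheorem{defi}{Definition}

\newcommand{\Sec}{\operatorname{Sec}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cc}{\mathbf{c}}

\begin{document}

\title{Secant Degree of Toric Surfaces via Hilbert Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A regular unimodular triangulation of a lattice polygon gives a lower bound, due to Postinghel, for the $2$- and $3$-secant degree of the associated toric surface. The bound is the number of sets of pairwise disjoint triangles, plus one term for each lattice point whose star is convex. We prove it by an elementary dimension count, which uses no flat limits and no classification of polygons, and which treats the two cases together. The original hypothesis on the existence of intermediate regular subdivisions is not needed.
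\end{abstract}

\maketitle

\section*{Introduction}

Let $X\subseteq\p^r$ be a complex projective surface whose $k$-secant variety $\Sec_k(X)$ has dimension $3k-1$. A classical enumerative problem asks for the number $\nu_k(X)$ of $k$-secant $\p^{k-1}$'s that meet a general linear space of codimension $3k-1$. When $X$ is the toric surface of a lattice polygon $P$, one would like to estimate this number from a regular unimodular triangulation $D$ of $P$.

The first such estimate comes from the work of Sturmfels and Sullivant \cite[Theor. 5.4]{SS}: $\nu_k(X)$ is at least the number $\bar\nu_k(D)$ of sets of $k$ pairwise disjoint triangles of $D$. Ciliberto, Dumitrescu and Miranda \cite{CDM} asked how the points where many triangles meet account for the difference. Postinghel \cite[Theor. 4.1]{Po} answered with the inequality
$$
\nu_k(X)\geq\bar\nu_k(D)+\sum_{p\in I}\nu_k(Z_p),\qquad k=2,3.
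$$
Here $I$ is a set of lattice points $p$ such that the triangles around $p$ form a convex polygon $Q_p$, and $Z_p$ is the toric surface of $Q_p$. Her proof, the only one we know of, degenerates $X$ in two steps for each $p$ and follows the components of the flat limit of $\Sec_k(X)$. It assumes that each $Q_p$ is a cell of a regular subdivision of $P$ refined by $D$.

Our approach is to read every term of the inequality as the growth rate of a space of Laurent polynomials. All these spaces lie in the one attached to $X$. After a negligible part is discarded their sum is direct, as one sees by looking at which monomials occur.

In Section \ref{sec:setup} we express $\nu_k$ as the leading coefficient of a Hilbert polynomial. This is a standard way of counting solutions of polynomial systems, see for instance \cite{KK}.

In Section \ref{sec:skew} we write down explicit polynomials that account for $\bar\nu_k(D)$. They are modelled on the standard monomials of secants of monomial ideals, described by Simis and Ulrich \cite{SU} and in \cite[Sect. 2]{SS}.

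In Section \ref{sec:bound} we prove the inequality, with no assumption on subdivisions. The main point is Lemma \ref{lem:overlap}, which separates the contributions of overlapping polygons $Q_p$. It uses the known relation between the multiplicity of a Laurent polynomial and the hypersurfaces through its exponents, see \cite{Pe,Du} or \cite[Sect. 4]{Gu}. None of the results just cited is assumed in the proof.

\section{Toric surfaces and secant varieties}\label{sec:setup}

\subsection{Polygons and triangulations}

By a \emph{polygon} we mean a two-dimensional convex lattice polytope in the plane $\R^2\times\{1\}\subseteq\R^3$. The last coordinate of $b\in\R^3$ is its \emph{height}, denoted by $|b|$. For a polygon $Q$, let $C_Q\subseteq\R^3$ be the cone over $Q$ and let $X_Q$ be the projective toric surface defined by $Q$. The vertices of a unimodular triangle form a basis of $\Z^3$, and $Q$ contains such a triangle. Hence the map $x\mapsto(x^m)_{m\in Q\cap\Z^3}$ identifies $(\C^*)^3$ with a dense open subset of the affine cone over $X_Q$.

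Throughout, $k\geq2$ is an integer, $P$ is a polygon and $D$ is a regular unimodular triangulation of $P$, that is, a planar toric degeneration in the language of \cite{Po}. Extending a lifting function of $D$ by homogeneity, we get a convex function $w$ on $C_P$ whose maximal domains of linearity are the cones $C_T$ over the triangles $T\in D$. Thus, for $c_1,\dots,c_l\in C_P$,
\begin{equation}\label{eq:convex}
w(c_1+\cdots+c_l)\leq w(c_1)+\cdots+w(c_l),
\end{equation}
with equality if and only if a single cone $C_T$ contains all the $c_i$'s.

\subsection{The $k$-secant degree as a leading coefficient}

Suppose that $\Sec_k(X_Q)$ has dimension $3k-1$. Then its general point lies in the span of a finite number $\mu_k(X_Q)$ of unordered $k$-tuples of independent points of $X_Q$, and
$$
\nu_k(X_Q)=\mu_k(X_Q)\cdot\deg\Sec_k(X_Q).
$$
If the dimension is smaller, we set $\nu_k(X_Q)=0$.

Let $x_1,\dots,x_k$ be $k$ triples of variables. For $\bb=(b_1,\dots,b_k)\in(\Z^3)^k$, the monomial $x^\bb=x_1^{b_1}\cdots x_k^{b_k}$ is given the degree $|b_1|+\cdots+|b_k|$. Let $B_Q$ be the graded ring spanned by the $x^\bb$ with $b_1,\dots,b_k\in C_Q$. Let $R_Q\subseteq B_Q$ be the subalgebra generated by the elements of degree one
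$$
s_m=x_1^m-x_2^m+\sum_{j=3}^kx_j^m,\qquad m\in Q\cap\Z^3.
$$
The map $s=(s_m)_m$ sends $(\C^*)^{3k}$ onto a dense subset of the affine cone over $\Sec_k(X_Q)$, so $R_Q$ is the homogeneous coordinate ring of $\Sec_k(X_Q)$. (The minus sign, which will be convenient later, amounts to changing the sign of the last variable in $x_2$.) Finally, given an integer $e$, let $M_Q\subseteq B_Q$ be the $R_Q$-module generated by the finitely many monomials of $B_Q$ of degree at most $e$. We write $(M_Q)_N$ for its part of degree $N$.

\begin{lemma}\label{lem:hilbert}
If $e$ is large enough, then as $N\to\infty$
$$
\dim(M_Q)_N=k!\,\nu_k(X_Q)\binom{N}{3k-1}+O(N^{3k-2}).
$$
\end{lemma}

\begin{proof}
If $\dim\Sec_k(X_Q)<3k-1$, the Hilbert polynomial of $M_Q$ has degree at most $3k-2$ and we are done. Otherwise $s$ is generically finite of degree $k!\,\mu_k(X_Q)$. Indeed, the $k$-tuples whose span contains a general vector of the cone lie in the torus, and each of their orderings gives exactly one preimage of that vector.

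So the function field $L$ of $(\C^*)^{3k}$ has degree $k!\,\mu_k(X_Q)$ over the fraction field $K$ of $R_Q$. Since $L$ is the fraction field of $B_Q$ and is finite over $K$, we have $L=K[B_Q]$. Hence finitely many monomials of $B_Q$ span $L$ over $K$, and $M_Q$ has rank $k!\,\mu_k(X_Q)$ for large $e$. The leading term of the Hilbert polynomial of $M_Q$ is this rank times the leading term for $R_Q$, which is $\deg\Sec_k(X_Q)\cdot N^{3k-1}/(3k-1)!$.
\end{proof}

From now on we fix $e\geq3k$ such that Lemma \ref{lem:hilbert} holds for all the finitely many polygons $Q\subseteq P$. Notice that $M_Q\subseteq M_P$ for each of them.

\section{Skew $k$-sets and $k$-delightful triangulations}\label{sec:skew}

A \emph{skew $k$-set} is a set of $k$ pairwise disjoint triangles of $D$, and $\bar\nu_k(D)$ is the number of skew $k$-sets. We follow the terminology of \cite[Def. 1]{Po}.

\begin{defi}
The triangulation $D$ is \emph{$k$-delightful} if $\dim\Sec_k(X_P)=3k-1$ and $\nu_k(X_P)=\bar\nu_k(D)$.
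\end{defi}

Call a monomial $x^\bb$ \emph{skew} if there is a skew $k$-set $\{T_1,\dots,T_k\}$ such that $b_j$ is in the interior of $C_{T_j}$ for every $j$.

\begin{prop}\label{prop:skew}
For $N\geq3k$ there is a subspace $U_N\subseteq(M_P)_N$ of dimension $k!\,\bar\nu_k(D)\binom{N-1}{3k-1}$ such that every nonzero element of $U_N$ involves a skew monomial.
\end{prop}

\begin{proof}
Let $x^\bb$ be skew of degree $N$. By unimodularity, $b_j=\sum_{m\in T_j}n_mm$ in a unique way, where $m$ runs over the vertices of $T_j$ and the $n_m$'s are positive integers. These $3k$ integers have sum $N$, so there are $k!\,\bar\nu_k(D)\binom{N-1}{3k-1}$ skew monomials of degree $N$. For each of them put
$$
E_\bb=\prod_{j=1}^k\ \prod_{m\in T_j}x_j^m\,s_m^{\,n_m-1}.
$$
This belongs to $(M_P)_N$, since $e\geq3k$.

Give any monomial $x^{\bb'}$ of $B_P$ the \emph{weight} $\sum_jw(b'_j)$. A term $\pm x^{\bb'}$ in the expansion of $E_\bb$ is obtained by distributing $n_m$ copies of each vertex $m$ among $b'_1,\dots,b'_k$, in such a way that $b'_j$ receives each vertex of $T_j$ at least once. By (\ref{eq:convex}) its weight is at most $\sum_mn_mw(m)$, which is the weight of $x^\bb$. Equality forces all the vertices received by $b'_j$ to lie in $T_j$. Since the $T_j$'s are disjoint, this happens for exactly one term. Therefore
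$$
E_\bb=\pm x^\bb+\text{terms of smaller weight}.
$$
In a nontrivial linear combination of the $E_\bb$'s, choose $x^\bb$ of largest weight among those for which $E_\bb$ has nonzero coefficient. This skew monomial does not cancel. So the $E_\bb$'s are independent and their span is the required $U_N$.
\end{proof}

\section{A lower bound for $\nu_k$}\label{sec:bound}

The \emph{star} $Q_p$ of a lattice point $p\in P$ is the union of the triangles of $D$ that contain $p$. If it is convex, it defines a toric surface $Z_p=X_{Q_p}$. In this section we prove the following result.

\begin{thm}\label{thm:main}
Let $k\geq2$, let $D$ be a regular unimodular triangulation of a polygon $P$, and let $I$ be any set of lattice points of $P$ whose stars are convex. Then
\begin{equation}\label{eq:main}
\nu_k(X_P)\geq\bar\nu_k(D)+\sum_{p\in I}\nu_k(Z_p).
\end{equation}
In particular, if $\dim\Sec_k(Z_p)=3k-1$ for some $p\in I$, then $D$ is not $k$-delightful.
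\end{thm}

\begin{rmk}
For $k=2,3$ this is \cite[Theor. 4.1]{Po} without its hypothesis (2), which asks for a regular subdivision containing $Q_p$ for each $p\in I$. For $k\geq4$ the terms $\nu_k(Z_p)$ vanish, as observed in \cite[Sect. 4]{Po}, and only the bound of Sturmfels and Sullivant is left.
\end{rmk}

\subsection{Overlapping stars}

Two stars have at most two triangles in common. We show that such overlaps are too small to hold the exponents of a polynomial of high multiplicity. Let $z=(z_1,z_2,z_3)$ and $\mathbf 1=(1,1,1)$.

\begin{lemma}\label{lem:overlap}
Let $a\in\Z^3$ be in the interior of $C_T$, for some $T\in D$. Let $f=\sum_u\gamma_uz^u$ be a nonzero Laurent polynomial vanishing at $\mathbf 1$ to order greater than $|a|$. Then $f$ has an exponent $u$ such that at most one of the cones $C_{Q_p}$, $p\in I$, contains both $u$ and $a-u$.
\end{lemma}

\begin{proof}
If $\phi$ is a polynomial of degree at most $|a|$, applying $\phi(z_1\partial_1,z_2\partial_2,z_3\partial_3)$ to $f$ and evaluating at $\mathbf 1$ gives $\sum_u\gamma_u\phi(u)=0$. Hence \emph{no union of $|a|$ affine planes misses exactly one exponent of $f$}. Assuming that the lemma fails, we construct such a union.

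Use coordinates in the basis of $\Z^3$ given by the vertices $p_1,p_2,p_3$ of $T$, so that $|a|=a_1+a_2+a_3$. A convex cone $C_{Q_p}$ that contains $u$ and $a-u$ contains $a$, and then $p$ is a vertex of $T$. So for every exponent $u$, the vectors $u$ and $a-u$ lie together in one of the cones
$$
C_{ij}=C_{Q_{p_i}}\cap C_{Q_{p_j}},\qquad i\neq j,\quad p_i,p_j\in I.
$$

Let us describe $C_{12}$, when $p_1,p_2\in I$. The set $Q_{p_1}\cap Q_{p_2}$ is convex and contains $T$, so it is the closure of its interior. It is therefore the union of the one or two triangles of $D$ with edge $p_1p_2$. If there is a second triangle, its third vertex is $(\alpha,\beta,-1)$ by unimodularity, and $\alpha+\beta=2$ because this vertex has height one. By convexity the midpoint $(\alpha/2,\beta/2,0)$ between this vertex and $p_3$ lies on the edge $p_1p_2$, so $\alpha,\beta\geq0$ (see Figure \ref{fig:overlap}). If there is no second triangle, put $\alpha=\beta=1$. Checking on the generators of the cone, we find
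\begin{equation}\label{eq:cone}
v_1\geq\max\{0,-\alpha v_3\},\qquad v_2\geq\max\{0,-\beta v_3\}\qquad\text{for all }v\in C_{12}.
\end{equation}
The other two cones have the same description. In particular $v_3\geq0$ on $C_{13}$ and on $C_{23}$.

\begin{figure}[ht]
\begin{center}
\setlength{\unitlength}{0.45mm}
\begin{picture}(65,56)(-15,-14)
\put(0,0){\line(0,1){40}}\put(0,20){\line(1,0){20}}
\put(0,40){\line(1,-1){20}}\put(0,0){\line(1,1){20}}
\put(-10,19){$p_1$}\put(23,21){$p_2$}\put(-10,39){$p_3$}\put(3,23){$T$}
\put(0,-12){$(2,0)$}
\end{picture}
\begin{picture}(65,56)(-15,-14)
\put(0,20){\line(0,1){20}}\put(0,20){\line(1,0){20}}
\put(0,40){\line(1,-1){20}}\put(0,20){\line(1,-1){20}}\put(20,0){\line(0,1){20}}
\put(-10,19){$p_1$}\put(23,21){$p_2$}\put(-10,39){$p_3$}\put(3,23){$T$}
\put(2,-12){$(1,1)$}
\end{picture}
\begin{picture}(65,56)(-15,-14)
\put(0,20){\line(0,1){20}}\put(0,20){\line(1,0){20}}
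\put(0,40){\line(1,-1){40}}\put(0,20){\line(2,-1){40}}
\put(-10,19){$p_1$}\put(23,21){$p_2$}\put(-10,39){$p_3$}\put(3,23){$T$}
\put(8,-12){$(0,2)$}
\end{picture}
\end{center}
\caption{The three possible values of $(\alpha,\beta)$}\label{fig:overlap}
\end{figure}

Let $h\geq0$ be the least integer such that $-h\leq u_i\leq a_i+h$ for all exponents $u$ and all $i$. If $h=0$, choose any exponent $u^*$. The $|a|$ planes $u_i=t$, with $t\in\{0,\dots,a_i\}\setminus\{u_i^*\}$, cover all the other exponents and miss $u^*$.

If $h>0$, we may assume that some exponent $u^*$ has $u_3^*=-h$, after renumbering the vertices and, if necessary, replacing $f(z)$ by $z^af(z^{-1})$, which exchanges $u$ and $a-u$. Every exponent $u$ with $u_3=-h$ has $u,a-u\in C_{12}$, so (\ref{eq:cone}) gives $\alpha h\leq u_1\leq a_1$ and $\beta h\leq u_2\leq a_2$. Take the planes
\begin{align*}
u_1&=t,&\alpha h&\leq t\leq a_1,\\
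u_2&=t,&\beta h&\leq t\leq a_2,\\
u_3&=t,&-h&\leq t\leq a_3+h,
\end{align*}
with $t\in\Z$, and discard the three that pass through $u^*$. The remaining planes cover all the other exponents, and their number is
$$
(a_1-\alpha h)+(a_2-\beta h)+(a_3+2h)=|a|.
$$
In both cases we have a contradiction.
\end{proof}

The elements of $M_P$ already have nearly the multiplicity required by the lemma, so it costs little to impose the rest.

\begin{prop}\label{prop:stars}
There is a subspace $W_N\subseteq(M_P)_N$ of codimension $O(N^{3k-2})$ such that every nonzero element of $W_N$ involves a monomial lying in at most one of the rings $B_{Q_p}$, $p\in I$.
\end{prop}

\begin{proof}
Put $z=x_1/x_2$, componentwise, so that $x_1^ux_2^{a-u}=z^ux_2^a$. Each $F\in(M_P)_N$ can be written uniquely as
$$
F=\sum_\cc F_\cc(z)\,x_2^ax_3^{b_3}\cdots x_k^{b_k},
$$
where $\cc=(a,b_3,\dots,b_k)$ runs over the $O(N^{3k-4})$ elements of $(C_P\cap\Z^3)^{k-1}$ of total height $N$. Define $W_N$ by the following linear conditions, for all $\cc$:
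\begin{enumerate}
\item $F_\cc=0$ if $a$ lies in the cone over an edge of $D$;
\item $F_\cc$ vanishes at $\mathbf 1$ to order greater than $|a|$.
\end{enumerate}
If $F\in W_N$ is nonzero, Lemma \ref{lem:overlap} applied to a nonzero $F_\cc$ gives a monomial $x_1^ux_2^{a-u}x_3^{b_3}\cdots x_k^{b_k}$ of $F$ as in the statement.

It remains to count the conditions. Condition (1) concerns only the monomials $x^\bb\in B_P$ of degree $N$ such that $b_1+b_2$ lies on one of finitely many planes through the origin, and there are $O(N^{3k-2})$ of these. As for (2), we have
$$
s_m=(z^m-1)\,x_2^m+\sum_{j=3}^kx_j^m.
$$
Expand a generator of $M_P$ times a product of $s_m$'s. The generator contributes at most $e$ to $|a|$, while each factor $(z^m-1)x_2^m$ contributes one to $|a|$ and one to the order of vanishing at $\mathbf 1$. So for every $F\in(M_P)_N$ the coefficient $F_\cc$ vanishes at $\mathbf 1$ to order at least $|a|-e$. Thus (2) concerns only the Taylor coefficients of $F_\cc$ of degrees $|a|-e,\dots,|a|$. This gives at most $(e+1)\binom{N+2}{2}$ conditions for each $\cc$, hence $O(N^{3k-2})$ in all.
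\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We claim that the sum
$$
U_N+\sum_{p\in I}\,(W_N\cap M_{Q_p})\ \subseteq\ (M_P)_N
$$
is direct. Suppose that $F+\sum_pF_p=0$, with $F\in U_N$ and $F_p\in W_N\cap M_{Q_p}$. All the monomials of $F_p$ lie in $B_{Q_p}$. This ring contains no skew monomial, because any two triangles of $Q_p$ meet at $p$. Hence $F=0$ by Proposition \ref{prop:skew}. If some $F_p$ were nonzero, then by Proposition \ref{prop:stars} one of its monomials would occur in no other $F_q$, which contradicts $\sum_qF_q=0$. This proves the claim.

Taking dimensions, we get
$$
\dim(M_P)_N\geq k!\,\bar\nu_k(D)\binom{N-1}{3k-1}+\sum_{p\in I}\dim(M_{Q_p})_N-O(N^{3k-2}).
$$
Divide by $k!\binom{N}{3k-1}$ and let $N\to\infty$. By Lemma \ref{lem:hilbert} the result is (\ref{eq:main}). Finally, if $\dim\Sec_k(Z_p)=3k-1$ for some $p\in I$, then $\nu_k(Z_p)\geq1$. So $\nu_k(X_P)>\bar\nu_k(D)$ and $D$ is not $k$-delightful. \qed

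\begin{rmk}
In \cite{Po} each point $p$ is treated with a degeneration adapted to it, and the contributions are then added inside one flat limit of $\Sec_k(X_P)$. This step is delicate, because that limit depends on the lifting function and not only on $D$. For instance, take the hexagon of area six, triangulated from its interior point, with coordinates $y_0$ at the centre and $y_1,\dots,y_6$ in cyclic order. Its secant variety is the cubic
$$
y_0^3+y_1y_3y_5+y_2y_4y_6-y_0(y_1y_4+y_2y_5+y_3y_6)=0,
$$
and both $y_1y_3y_5$ and $y_2y_4y_6$ arise as initial terms for lifting functions of this triangulation. In the proof above no limits have to be compared: the lifting function enters only in Proposition \ref{prop:skew}, where any choice will do.
\end{rmk}

\begin{ex}
The bound can be attained even when many stars overlap. Let $P$ be the triangle of the $d$-ple Veronese surface, $d\geq3$, and let $D$ be cut out by the lattice lines parallel to its sides. There are $\binom{d-1}{2}$ interior points, each on six triangles, $3(d-1)$ boundary points on three triangles, and $3\binom d2$ interior edges. Counting the pairs of triangles that meet, we find
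$$
\bar\nu_2(D)=\binom{d^2}{2}-15\binom{d-1}{2}-9(d-1)+3\binom d2.
$$
The star of each interior point is the hexagon above, which has $\nu_2=3$. So (\ref{eq:main}) reads
$$
\nu_2(X_P)\geq\bar\nu_2(D)+3\binom{d-1}{2}=\frac12\,(d^4-10d^2+15d-6),
$$
and the right hand side is the value given by the double point formula \cite[Cor. 1.6]{CS}.
\end{ex}

\end{document}
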